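# Mixed choice cannot be encoded without comparing names

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palamidessi proved that the mixed-choice π-calculus has no reasonable, renaming-preserving encoding into the separate-choice π-calculus that is homomorphic on parallel composition. We remove the homomorphism hypothesis: parallel composition may be translated by an arbitrary fixed context. We also prove that no encoding between these calculi is valid in Gorla's sense. This answers the question of Peters and Nestmann whether their encoding of mixed choice can do without the match operator. If the target may compare names, quadratically many comparisons are necessary. For substitution-faithful translations of processes with $n$ free names, using $k$ target names per source name, we determine the exact number of comparisons needed. It is zero if and only if $n\le 2^k$.

## 1. Introduction

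Let $\pi_m$, $\pi_s$ and $\pi_a$ be the mixed-choice, separate-choice and asynchronous π-calculi. As in [Pal03], they contain neither match nor mismatch.

### Previous results

Palamidessi [Pal03, Corollary 7.1] proved, by symmetric leader election, that no translation $[\![\cdot]\!]:\pi_m\to\pi_s$ preserves a reasonable semantics and satisfies both of the following conditions.

- **(H)** $[\![P\mid Q]\!]=[\![P]\!]\mid[\![Q]\!]$.
- **(R)** For every $P$ and every permutation $\rho$ of names, there is a permutation $\theta$ with $[\![P\rho]\!]=[\![P]\!]\theta$.

At the end of her Section 7 she remarks that the result no longer holds if (H) is relaxed to the next condition, because the context could supply a coordinating monitor.

- **(C)** There is a context $C$ with $[\![P\mid Q]\!]=C\big[[\![P]\!],[\![Q]\!]\big]$ for all $P,Q$.

Later separation theorems keep (H) or substitute another restriction for it.

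- Gorla [Gor10] introduced the now standard notion of a *valid* encoding. He excluded valid encodings under (H), or under extra assumptions on the target equivalence, such as reduction sensitivity.
- Peters and Nestmann [PN10] kept (H) and weakened the other conditions.
- Peters, Schicke and Nestmann [PSN11] excluded valid encodings into $\pi_a$ that introduce no causal dependencies.
- Peters, Nestmann and Goltz [PNG13] excluded valid encodings into $\pi_s$ that preserve distributability.

In the other direction, Peters and Nestmann [PN12] constructed a valid encoding of mixed choice, satisfying (C), into $\pi_a$ **extended with match**. Whether match can be avoided is left open in [PSN11, §2.1] and in the technical report of [PN12, §1.1]. I know of no later resolution.

### What is new

1. For Palamidessi's calculi, no valid encoding exists at all, and her separation holds with (C) in place of (H). No assumption about symmetry, distribution or causality is needed (Theorem 1).
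2. With match and mismatch in the target, every valid encoding makes $\Omega(n^2)$ name comparisons on a source process of size $O(n)$ that has no reduction (Theorem 2).
3. The underlying lower bound is exact (Theorem 3).

By [PN12], the first result cannot be extended to targets with match. For those targets our result is quantitative, and it complements the theorems on distribution and causality.

Two ingredients are known. Gorla's proof uses a choice that offers both input and output on one name, together with the fact that a stuck separate-choice process cannot offer both; see also [Nes00]. Non-injective substitutions serve as a separation tool in [CM03, Gor10, PYN14]. The new step is to use many such choices, colour their names according to one computation of the translation, and identify two names of the same colour.

## 2. Definitions and results

### 2.1 Calculi

Let $\mathcal N$ be a countably infinite set of names. Terms, taken up to α-conversion, are given by

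$$P::=\sum_i\alpha_i.P_i\ \Big|\ P\mid P\ \Big|\ \nu x\,P\ \Big|\ !P\ \Big|\ \checkmark\ \Big|\ [x=y]P\ \Big|\ [x\ne y]P,\qquad \alpha::=x(y)\ \big|\ \bar xy\ \big|\ \tau .$$

Sums are finite, and $\checkmark$ denotes success. The last two constructs are *tests*.

- $\pi_m$ consists of the terms without tests.
- $\pi_s^t$ consists of the terms in which no sum has both an input and an output summand.
- $\pi_s=\pi_m\cap\pi_s^t$. It contains $\pi_a$.

### 2.2 Computations

We use the usual reduction semantics in its multiset presentation (cf. [Eng96]). A *thread* is an occurrence of a sum or of $\checkmark$. A *configuration* is a countable family of threads. A term is *unfolded* into a configuration as follows.

- A sum or $\checkmark$ gives one thread.
- For $P\mid Q$, unfold both terms.
- For $!P$, unfold countably many copies of $P$.
- For $\nu x\,P$, replace $x$ by a new *private* name outside $\mathcal N$ and unfold $P$.
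- For $[x=y]P$ or $[x\ne y]P$, *compare* $x$ with $y$. Unfold $P$ if the test holds, and produce nothing otherwise.

There are two kinds of *step*.

- Remove a thread with a summand $\tau.P$, and add the unfolding of $P$.
- Remove two distinct threads with summands $\bar xy.P$ and $x(z).Q$, and add the unfoldings of $P$ and $Q\{y/z\}$.

These steps are the usual reductions, read modulo structural congruence. We write $\Rightarrow$ for a finite sequence of reductions. A term is *successful* if its unfolding contains $\checkmark$. It *may succeed* if it reduces to a successful term.

A *computation* of $T$ is a maximal sequence of steps from the unfolding of $T$. It *fails* if none of its configurations contains $\checkmark$. Its comparisons are those made in all its unfoldings, including the initial one.

A thread of a computation is *permanent* if it is never removed. It is *enabled* in a configuration if it can take part in a step. A computation is *fair* if no permanent thread is enabled infinitely often. This is strong fairness for threads.

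Every term has a fair computation. Give threads distinct natural numbers as they are created, always leaving infinitely many numbers unused, and always fire the enabled thread with the least number. A thread can then be passed over only finitely often.

Let $K$ range over three classes of computations: $\mathsf{max}$ (all of them), $\mathsf{fin}$ (the finite ones) and $\mathsf{fair}$. A term *can $K$-fail* if it has a failing computation in $K$. Put

$$c_{\mathsf{max}}=c_{\mathsf{fin}}=2,\qquad c_{\mathsf{fair}}=3.$$

### 2.3 Witnesses

With parallel composition associated to the left, define

$$M_a=a(z).\checkmark+\bar aa.\checkmark,\qquad S(a_1,\dots,a_n)=M_{a_1}\mid\dots\mid M_{a_n}.$$

We call these terms *witnesses*. A witness is *clean* if the $a_i$ are distinct, and *colliding* otherwise. A clean witness is stuck and unsuccessful. A colliding witness has a step, and each of its steps produces $\checkmark$. So, for every $K$, a witness can $K$-fail if and only if it is clean.

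A translation is **$K$-correct** if, for every witness $S$, the term $[\![S]\!]$ can $K$-fail if and only if $S$ is clean.

This is a weak requirement. For example, every translation that preserves and reflects must-success is $\mathsf{max}$-correct. The $\mathsf{fair}$ version allows busy waiting that relies on a strongly fair scheduler.

### 2.4 Valid encodings

We follow Gorla's definition [Gor10] as stated in [PYN14]. A *renaming policy of width $k$* is a map $\varphi:\mathcal N\to\mathcal N^k$ such that the names $\varphi(a)_l$ are distinct for distinct pairs $(a,l)$. For a substitution $\sigma$, let $\sigma^\varphi$ send $\varphi(a)_l$ to $\varphi(\sigma a)_l$ and fix all other names.

An encoding comes with a policy and with an equivalence $\asymp$ on target terms. The equivalence is a weak reduction bisimulation that respects may-success. The encoding is *valid* if it is compositional, is operationally complete, and satisfies the following four conditions.

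- **(V1)** $[\![S\sigma]\!]\asymp[\![S]\!]\sigma^\varphi$, with equality if $\sigma$ is injective.
- **(V2)** If $[\![S]\!]\Rightarrow T$, then $S\Rightarrow S'$ and $T\Rightarrow T'\asymp[\![S']\!]$ for some $S',T'$.
- **(V3)** If $[\![S]\!]$ has an infinite computation, so does $S$.
- **(V4)** $[\![S]\!]$ may succeed if and only if $S$ may succeed.

We use neither compositionality nor operational completeness.

### 2.5 Results

**Theorem 1 (separation).**

(a) There is no valid encoding of $\pi_m$ into $\pi_s$ or into $\pi_a$.

(b) For each $K$, no $K$-correct translation of $\pi_m$ into $\pi_s$ satisfies (C) and (R).

(c) Suppose a translation of $\pi_m$ into $\pi_s$ satisfies (C) and (R), and that $[\![\nu a\,P]\!]=\nu\tilde z_a\,[\![P]\!]$, where the finite list $\tilde z_a$ depends only on $a$. Then it does not preserve a reasonable semantics in the labelled sense of [Pal03].

A condition on restriction is also implicit in [Pal03], whose proof treats the translation of a network with top-level restrictions as a network. Part (c) shows that, under this condition, the monitor suggested there cannot be written in $\pi_s$.

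Let $\mu(n,r)$ be the least possible number of monochromatic pairs when $n$ points are coloured with $r$ colours. It is attained by colour classes of nearly equal size. By convexity and the pigeonhole principle,

$$\mu(n,r)\ge\frac{n(n-r)}{2r},\qquad\qquad \mu(n,r)>0\iff n>r.$$

**Theorem 2 (cost when tests are allowed).**

(a) Consider a valid encoding of width $k$ from $\pi_m$ into $\pi_s^t$, and a clean witness $S$ with $n$ components. Every computation of $[\![S]\!]$ compares at least $\mu(n,2^k)$ different pairs of names.

(b) Consider a $K$-correct translation into $\pi_s^t$ satisfying (C) and (R). There are a constant $k$ and, for each $n$, a clean witness $S_n$ with $n$ components, such that every failing $K$-computation of $[\![S_n]\!]$ compares at least $\mu(n,c_K^k)$ different pairs of names. If each hole occurs once in $C$, each such computation has $\Omega(n^2)$ steps.

Let $\pi_m^{\le n}$ be the set of all $\pi_m$-processes with at most $n$ free names. A translation of $\pi_m^{\le n}$ is *$K$-faithful of width $k$* if there is a policy $\varphi$ of width $k$ such that, for every $S$ and every substitution $\sigma$,

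$$[\![S]\!]\sigma^\varphi\text{ can $K$-fail}\iff S\sigma\text{ can $K$-fail}.$$

Compositionality is not required here.

**Theorem 3 (exact trade-off).** Let $n,k\ge1$ and $K\in\{\mathsf{max},\mathsf{fin}\}$. Among the $K$-faithful translations of width $k$ from $\pi_m^{\le n}$ into $\pi_s^t$, the least possible worst-case number of pairs of names compared in a computation is exactly $\mu(n,2^k)$. Such a translation into $\pi_s$ exists if and only if $n\le2^k$.

## 3. The merging lemma

Fix a term $T\in\pi_s^t$ and distinct names $u_{i,l}\in\mathcal N$, for $1\le i\le n$ and $1\le l\le k$. For $i<j$, let $\sigma_{ij}$ send $u_{j,l}$ to $u_{i,l}$ for every $l$ and fix all other names. A computation *compares $i$ with $j$* if it compares $u_{i,l}$ with $u_{j,l}$, in either order, for some $l$.

**Lemma 4 (merging).** Let $\gamma$ be a failing $K$-computation of $T$. There is a colouring of $\{1,\dots,n\}$ with at most $c_K^k$ colours that has the following property. If $i<j$ have the same colour and $\gamma$ does not compare them, then $T\sigma_{ij}$ can $K$-fail.

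*Proof.* Say that a name has *type O* if some permanent thread of $\gamma$ has an output summand on it. Say that it has *type I* if some permanent thread has an input summand on it.

If $\gamma$ is finite or fair, no name has both types. Indeed, choice is separate, so the two permanent threads would be distinct. They could communicate in every sufficiently late configuration, which contradicts maximality or fairness.

Now let $i<j$ be a pair that $\gamma$ does not compare, and write $\sigma=\sigma_{ij}$. The only fibres of $\sigma$ with more than one element are the sets $\{u_{i,l},u_{j,l}\}$. So every test evaluated in $\gamma$ has the same outcome after $\sigma$ is applied. By induction on the term being unfolded, every unfolding in $\gamma$ commutes with $\sigma$. Also, a communication on $x$ becomes a communication on $\sigma x$.

Applying $\sigma$ to every thread therefore gives a sequence of steps $\gamma\sigma$ from $T\sigma$. It never contains $\checkmark$. It remains to choose the colouring so that $\gamma\sigma$ is a $K$-computation whenever $i$ and $j$ have the same colour.

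*Case 1: $\gamma$ is finite.* Colour $i$ by the set $\{l:u_{i,l}\text{ has type O}\}$. There are at most $2^k$ colours. Let $i$ and $j$ have the same colour, and suppose the last configuration of $\gamma\sigma$ has a step.

The last configuration of $\gamma$ is stuck, so it has no $\tau$-summand. It must therefore have an output on some $x$ and an input on some $y$ with $\sigma x=\sigma y$. Then $x$ has type O and $y$ has type I. The names $x$ and $y$ lie in one fibre and the colours agree, so $y$ also has type O. This is impossible. Thus $\gamma\sigma$ is finite and maximal, and it belongs to all three classes.

*Case 2: $\gamma$ is infinite and $K=\mathsf{max}$.* Then $\gamma\sigma$ is infinite, hence maximal. One colour suffices.

*Case 3: $\gamma$ is infinite and $K=\mathsf{fair}$.* Colour $i$ by recording, for each $l$, whether $u_{i,l}$ has type O, type I, or neither. There are at most $3^k$ colours. Let $i$ and $j$ have the same colour, and suppose a permanent thread $t\sigma$ is enabled infinitely often in $\gamma\sigma$.

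The thread $t$ is permanent in $\gamma$. It has no $\tau$-summand, since $\gamma$ is fair. It has finitely many summands, and the fibres of $\sigma$ are finite. Hence there are names $x,y$ in one fibre such that $t$ has a summand on $x$, and infinitely many configurations of $\gamma$ contain a summand of the opposite polarity on $y$.

Suppose the summand of $t$ is an output; the other case is symmetric. Then $x$ has type O, so $y$ has type O. Let $t'$ be a permanent thread with an output on $y$. By separate choice, $t'$ differs from every thread with an input on $y$. So $t'$ is enabled infinitely often in $\gamma$, which contradicts fairness. Thus $\gamma\sigma$ is fair. ∎

Call $T$ a **$K$-detector** for the names $(u_{i,l})$ if $T$ can $K$-fail but no $T\sigma_{ij}$ can.

**Proposition 5.** Every failing $K$-computation of a $K$-detector compares at least $\mu(n,c_K^k)$ pairs $\{i,j\}$. In particular, $\pi_s$ contains no $K$-detector with $n>c_K^k$.

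*Proof.* The computation must compare every monochromatic pair of the colouring in Lemma 4. ∎

*Remark.* The bound is attained for each $K$ when $k\ge1$. Take an optimal colouring by words of length $k$ over $c_K$ letters. According to the $l$-th letter of the colour of $i$, place on $u=u_{i,l}$ one of

$$\bar uu.\checkmark,\qquad u(z).\checkmark,\qquad !\bar uu\mid !u(z),$$

using the third only for $K=\mathsf{fair}$. Add $[u_{i,1}=u_{j,1}]\checkmark$ for each monochromatic pair. The parallel composition never succeeds. After any $\sigma_{ij}$, either a match succeeds, or a thread guarding $\checkmark$ stays enabled until it fires.

## 4. Valid encodings

Say that $T$ *should succeed* if every $T'$ with $T\Rightarrow T'$ may succeed. Such a term cannot $\mathsf{fin}$-fail.

**Lemma 6.** Assume (V2)–(V4). If $S$ is a clean witness, every computation of $[\![S]\!]$ is finite and fails. If $S$ is a colliding witness, $[\![S]\!]$ should succeed.

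*Proof.* The first claim follows from (V3) and (V4).

For the second, let $[\![S]\!]\Rightarrow T$. By (V2), $T\Rightarrow T'\asymp[\![S']\!]$ for some derivative $S'$ of $S$. Every derivative of a colliding witness may succeed. By (V4), $[\![S']\!]$ may succeed. Hence $T'$ may succeed, and so may $T$. ∎

**Proof of Theorems 2(a) and 1(a).** Let $S=S(a_1,\dots,a_n)$ be clean. Put $T=[\![S]\!]$ and $u_{i,l}=\varphi(a_i)_l$. By Lemma 6, all computations of $T$ are finite and fail.

For $i<j$ we have $\sigma_{ij}=\{a_i/a_j\}^\varphi$. So (V1) gives

$$T\sigma_{ij}\asymp[\![S\{a_i/a_j\}]\!].$$

The right-hand side should succeed, by Lemma 6. Since $\asymp$ is a weak bisimulation, each derivative of $T\sigma_{ij}$ is equivalent to a derivative of the right-hand side, and therefore may succeed. Hence $T\sigma_{ij}$ cannot $\mathsf{fin}$-fail.

Thus $T$ is a $\mathsf{fin}$-detector, and Proposition 5 proves Theorem 2(a). If the target is $\pi_s$ or $\pi_a$, no names are ever compared, and $n=2^k+1$ gives a contradiction. ∎

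The bisimulation property was used only once. It can be dropped for encodings that satisfy (C). For these, (V1) gives (R), Lemma 6 gives $\mathsf{fin}$-correctness, and Theorem 1(b) applies.

## 5. Arbitrary contexts for parallel composition

Condition (R) provides no renaming policy and says nothing about non-injective substitutions. The next lemma recovers what we need by the usual Δ-system thinning argument.

**Lemma 7.** Assume (C) and (R), and let $F$ be a finite set of names. There are $k\ge0$, distinct source names $a_1,a_2,\dots$, and distinct target names $u_{i,l}\notin F$ (for $i\ge1$ and $1\le l\le k$) with the following property. For $S_n=S(a_1,\dots,a_n)$ and all $i<j\le n$,

$$[\![S_n]\!]\sigma_{ij}=[\![S_n\{a_i/a_j\}]\!].\tag{1}$$

*Proof.* Write $U_a=[\![M_a]\!]$. Fix one of these terms, $U$, with free names $w_1,\dots,w_m$. Any two terms $M_a$ differ by a transposition of names. So (R) gives

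$$U_a=U\{v_{a,1}/w_1,\dots,v_{a,m}/w_m\},$$

where $v_{a,1},\dots,v_{a,m}$ are distinct.

Every function on an infinite set is constant or injective on some infinite subset. Applying this $m$ times gives an infinite set $A$ on which each map $a\mapsto v_{a,l}$ is constant or injective. Renumber the coordinates so that the injective ones are $l=1,\dots,k$.

For any finite set of names, only finitely many $a\in A$ have one of $v_{a,1},\dots,v_{a,k}$ in that set. We can therefore choose distinct $a_1,a_2,\ldots\in A$ in turn so that the names $u_{i,l}=v_{a_i,l}$, for $l\le k$, avoid:

- the set $F$ and all names occurring in $C$, free or bound;
- the values of the constant coordinates;
- all names $u_{h,l'}$ with $h<i$.

The substitution $\sigma_{ij}$ neither moves nor introduces a name of $C$. Hence $C[P,Q]\sigma_{ij}=C[P\sigma_{ij},Q\sigma_{ij}]$ for all $P,Q$. Moreover, $U_{a_j}\sigma_{ij}=U_{a_i}$, and $U_{a_h}\sigma_{ij}=U_{a_h}$ for $h\ne j$.

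By (C), the translation of any witness is obtained by nesting copies of $C$ around the corresponding terms $U_a$. Pushing $\sigma_{ij}$ through these copies gives (1). ∎

**Proof of Theorems 2(b) and 1(b).** By (1) and $K$-correctness, $T_n=[\![S_n]\!]$ is a $K$-detector, with $k$ independent of $n$. Proposition 5 gives the bound on comparisons. For a target without tests, taking $n>c_K^k$ proves Theorem 1(b).

For the bound on steps, assume each hole occurs once in $C$. We have $T_1=U_{a_1}$ and $T_h=C[T_{h-1},U_{a_h}]$. Let $d$ be the total number of test occurrences in $C$ and $U$. By Theorem 1(b), or directly by Proposition 5, $d>0$.

Call a test occurrence *exposed* in a term if it is not under a prefix. An unfolding evaluates only exposed tests. The replicated copies of one occurrence differ only in private names. So each exposed occurrence accounts for at most one pair $\{i,j\}$ in that unfolding. In particular, the initial unfolding compares at most $dn$ such pairs.

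Every later unfolding is of a substitution instance of the continuation of a prefix in $T_n$. We claim that such a continuation has at most $2d$ exposed tests. This is clear if the prefix lies in a copy of $U$.

Otherwise the prefix lies in the outermost copy of $C$ in some $T_h$. That copy and $U_{a_h}$ contribute at most $d$ tests. If the continuation also contains $T_{h-1}$, then the first hole of $C$ is under a prefix. In that case $T_{h-1}$ itself has at most $d$ exposed tests. This proves the claim.

A step unfolds at most two continuations. So a failing $K$-computation with $s$ steps satisfies

$$dn+4ds\ \ge\ \mu(n,c_K^k),$$

and therefore $s=\Omega(n^2)$. ∎

The encoding of [PN12] uses a fixed parallel context in which each hole occurs once. Theorem 2(b) shows that no valid encoding of that form avoids quadratically many administrative steps.

## 6. Palamidessi's labelled semantics

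In [Pal03], computations are maximal sequences of early labelled transitions. The observables are the actions on a channel $\mathit{out}$. Call such a computation *silent* if it has no action on $\mathit{out}$. A reasonable semantics distinguishes two processes whenever one has a maximal computation whose observables are matched by no maximal computation of the other. So, if a translation preserves such a semantics, $P$ has a silent computation exactly when $[\![P]\!]$ has one.

Labelled transitions have the following description on configurations, up to the choice of fresh names. A name is *public* if it lies in $\mathcal N$ or has already been sent to the environment. In addition to the steps of §2.2, a single thread may fire a summand whose subject is public. An output sends its object to the environment. An input receives any public name.

**Proof of Theorem 1(c).** In $M_a$, replace $\checkmark$ by $\overline{\mathit{out}}\,o$ for a fixed name $o$, and use only names $a\notin\{\mathit{out},o\}$. The proof of Lemma 7 is unchanged. Apply it with $F=\{\mathit{out}\}$, take $n=4^k+1$, and put

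$$W=\nu a_1\cdots\nu a_n\,S_n,\qquad W_{ij}=\nu a_1\cdots\nu a_n\,\big(S_n\{a_i/a_j\}\big).$$

The process $W$ has no transition, so it has a silent computation. Every maximal computation of $W_{ij}$ is finite and performs an output on $\mathit{out}$.

Let $T=[\![S_n]\!]$ and $\tilde z=\tilde z_{a_1}\cdots\tilde z_{a_n}$. By (1) and the hypothesis on restriction,

$$[\![W]\!]=\nu\tilde z\,T,\qquad [\![W_{ij}]\!]=\nu\tilde z\,(T\sigma_{ij}).$$

Let $x^*$ be the private name that replaces $x$ when $\nu\tilde z$ is unfolded, with $x^*=x$ if $x\notin\tilde z$. Suppose the semantics is preserved, and let $\gamma$ be a silent computation of $[\![W]\!]$. Give each name $u_{i,l}^*$ one of four statuses:

1. it lies in $\mathcal N$;
2. it is private and is at some point sent to the environment;
3. it is never public, $\gamma$ is finite, and the last configuration has an output on it;
4. none of the above.

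Since $n>4^k$, some $i<j$ have equal statuses for every $l$. Let $\sigma$ send each $u_{j,l}^*$ to $u_{i,l}^*$. Since $T$ has no tests, $\sigma$ commutes with unfolding. It maps the initial configuration of $[\![W]\!]$ to that of $[\![W_{ij}]\!]$.

If $x$ is public at some stage of $\gamma$, then $\sigma x$ is public at that stage of $\gamma\sigma$. Indeed, if $x\in\mathcal N$, then $\sigma x\in\mathcal N$ because the statuses agree. If $x$ has been sent in $\gamma$, then $\sigma x$ has been sent in $\gamma\sigma$. So $\gamma\sigma$ is a sequence of labelled transitions. It has no action on $\mathit{out}$, because $\sigma^{-1}(\mathit{out})=\{\mathit{out}\}$.

If $\gamma$ is infinite, $\gamma\sigma$ is maximal. Suppose $\gamma$ is finite. Its last configuration has no $\tau$-summand and no summand with a public subject. The fibre of each subject consists of names that are never public in $\gamma$. So the image of that subject is not public at the end of $\gamma\sigma$, and no interaction with the environment is possible.

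An internal communication at the end of $\gamma\sigma$ would come from an output on $x$ and an input on $y$ in the last configuration of $\gamma$, with $\sigma x=\sigma y$. Either $x=y$, or both names have status 3. In both cases that configuration has an output and an input on $y$. By separate choice they lie in distinct threads, which contradicts the maximality of $\gamma$.

Thus $\gamma\sigma$ is a silent computation of $[\![W_{ij}]\!]$, whereas $W_{ij}$ has none. This is a contradiction. ∎

## 7. The exact trade-off

We now prove Theorem 3.

**Lower bound.** Let $S=S(a_1,\dots,a_n)$ be clean. For a $K$-faithful translation, $[\![S]\!]$ is a $K$-detector for $u_{i,l}=\varphi(a_i)_l$. Proposition 5 gives the bound $\mu(n,2^k)$.

For the upper bound, we interpret the source process while discovering which of its free names have been identified.

**The translation.** Fix a policy $\varphi$ of width $k$. Let $a_1,\dots,a_m$, with $m\le n$, be the free names of $S$ in order of first occurrence. Put $x_{i,l}=\varphi(a_i)_l$.

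Fix an optimal colouring $\chi:\{1,\dots,m\}\to\{0,1\}^k$, and let $E$ be its set of monochromatic pairs $i<j$. Then $|E|=\mu(m,2^k)\le\mu(n,2^k)$. Omitting irrelevant message objects, define

$$[\![S]\!]=\nu\tilde y\,\Big(\prod_{(i,j)\in E}[x_{i,1}=x_{j,1}]\,\overline{e_{ij}}\ \Big|\ \mathit{Ctrl}\Big).$$

Here $\tilde y$ lists all auxiliary names, so only the $x_{i,l}$ can be free.

The sequential controller $\mathit{Ctrl}$ stores a set $J\subseteq\{1,\dots,m\}$ and the code of a $\pi_m$-term $R$ whose free names are symbols in $J$. Initially $J=\{1,\dots,m\}$, and $R$ is $S$ with each $a_i$ replaced by $i$.

In each round the controller first spawns $\checkmark$ if $R$ is successful. It then computes a finite list of all reducts of $R$ up to structural congruence. This is effective: a reduction involves at most two threads, so it suffices to expand each unguarded replication twice, recursively. Finally it runs $\mathit{Out}\mid\mathit{In}$, where

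$$\mathit{Out}=\bar c+\sum_{i\in J,\ \chi(i)_l=1}\overline{x_{i,l}}\,.\,\overline{r_i},$$

$$\mathit{In}=\sum_{j\in J,\ \chi(j)_l=0}x_{j,l}\,.\Big(\sum_{i\in J\setminus\{j\}}r_i.\mathit{Merge}_{ij}\Big)+\sum_{(i,j)\in E\cap J^2}e_{ij}.c.\mathit{Merge}_{ij}+\tau.c.\mathit{Step}.$$

The last summand is present only if $R$ has a reduct. The two continuations act as follows and then start the next round.

- $\mathit{Merge}_{ij}$ replaces $R$ by $R\{i/j\}$ and deletes $j$ from $J$.
- $\mathit{Step}$ replaces $R$ by a nondeterministically chosen reduct from the list.

All these sums are separate choices. Each completed round consumes both $\mathit{Out}$ and $\mathit{In}$.

**The controller lies in $\pi_s$.** Its bookkeeping is computable. It can therefore be done by a counter machine [Min67] with a binary nondeterministic jump, keeping $J$ in the finite control. We use the standard representation of such a machine.

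A counter is a pointer $p$ to a server. The server is $!p(z,s).\bar z\langle\rangle$ for zero, and $!p(z,s).\bar s\langle q\rangle$ for the successor of the number at $q$. Each control location $\ell$ is a replicated input $!\ell(\tilde p).B$ that receives the current pointers. A jump is an output on a location. The bodies $B$ are as follows.

- An increment creates a successor server on a fresh name and jumps.
- A zero test with decrement is $\nu z\,\nu s\,(\bar p\langle z,s\rangle\mid(z().B_0+s(q).B_1))$, where $B_0$ and $B_1$ are jumps.
- A nondeterministic jump is $\tau.B_0+\tau.B_1$.
- Spawning success is $\checkmark\mid B_0$.
- The end of a round is $\mathit{Out}\mid\mathit{In}$, with $\mathit{Merge}_{ij}$ and $\mathit{Step}$ as jumps.

Polyadic messages occur only on restricted channels of fixed arity. Milner's encoding [Mil93] makes them monadic by sending a fresh channel and then sending the components along it in order. This introduces no tests and no mixed sums. Each ordinary machine instruction takes finitely many steps and cannot block.

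**Correctness.** Fix a substitution $\sigma$, put $\beta(i)=\sigma(a_i)$, and run $[\![S]\!]\sigma^\varphi$. Initially $R\beta=S\sigma$. The names $x_{i,l}$ and $x_{j,l'}$ are identified exactly when $l=l'$ and $\beta(i)=\beta(j)$. We use three facts.

1. *A merge occurs only for $i\ne j$ with $\beta(i)=\beta(j)$.* If it is triggered by $e_{ij}$, the match guarantees this. If it is triggered by a communication between $x_{i,l}$ and $x_{j,l}$, then $\beta(i)=\beta(j)$, and $i\ne j$ because $\chi(i)_l\ne\chi(j)_l$. So merges leave $R\beta$ unchanged, and there are at most $m$ of them.

2. *If distinct $i,j\in J$ have $\beta(i)=\beta(j)$, then a merge of this pair is available.* If their colours differ at coordinate $l$, then $\mathit{Out}$ and $\mathit{In}$ can communicate on that coordinate. If their colours agree and $i<j$, then $\overline{e_{ij}}$ was released initially. It is still present, since consuming it deletes $j$ from $J$.

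3. *Each $\mathit{Step}$ performs a reduction of $R\beta$, and $R$ is successful exactly when $R\beta$ is.* This holds because $R$ has no tests. If $\beta$ is injective on $J$, every reduction of $R\beta$ arises in this way.

By facts 1 and 2, the controller blocks exactly when $R$ has no reduct and $\beta$ is injective on $J$. By fact 3, $R\beta$ is then stuck. An infinite computation has infinitely many rounds, and hence infinitely many occurrences of $\mathit{Step}$.

So every computation of $[\![S]\!]\sigma^\varphi$ determines a computation of $S\sigma$. One is finite exactly when the other is, and one fails exactly when the other does. Conversely, every computation of $S\sigma$ is obtained in this way: first merge until $\beta$ is injective on $J$, and then follow the given reductions.

The translation is therefore both $\mathsf{max}$-faithful and $\mathsf{fin}$-faithful. Its only tests are the $|E|\le\mu(n,2^k)$ initial matches. If $n\le2^k$, then $E$ is empty and the translation lies in $\pi_s$. If $n>2^k$, the lower bound shows that tests are needed. ∎

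## References

- **[CM03]** M. Carbone and S. Maffeis. On the expressive power of polyadic synchronisation in π-calculus. *Nordic Journal of Computing* 10(2), 2003.
- **[Eng96]** J. Engelfriet. A multiset semantics for the pi-calculus with replication. *Theoretical Computer Science* 153, 1996.
- **[Gor10]** D. Gorla. Towards a unified approach to encodability and separation results for process calculi. *Information and Computation* 208(9), 2010.
- **[Mil93]** R. Milner. The polyadic π-calculus: a tutorial. In *Logic and Algebra of Specification*, Springer, 1993.
- **[Min67]** M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
- **[Nes00]** U. Nestmann. What is a "good" encoding of guarded choice? *Information and Computation* 156, 2000.
- **[Pal03]** C. Palamidessi. Comparing the expressive power of the synchronous and the asynchronous π-calculi. *Mathematical Structures in Computer Science* 13(5), 2003. arXiv:1307.2062.
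- **[PN10]** K. Peters and U. Nestmann. Breaking symmetries. *EPTCS* 41, 136–150, 2010. arXiv:1011.6437.
- **[PN12]** K. Peters and U. Nestmann. Is it a "good" encoding of mixed choice? *FoSSaCS 2012*, LNCS 7213, 210–224. Technical report: arXiv:1201.1410.
- **[PNG13]** K. Peters, U. Nestmann and U. Goltz. On distributability in process calculi. *ESOP 2013*, LNCS 7792.
- **[PSN11]** K. Peters, J.-W. Schicke and U. Nestmann. Synchrony vs causality in the asynchronous pi-calculus. *EPTCS* 64, 89–103, 2011. arXiv:1108.4469.
- **[PYN14]** K. Peters, T. Yonova-Karbe and U. Nestmann. Matching in the pi-calculus. *EPTCS* 160, 16–29, 2014. arXiv:1408.1454.
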